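# Optimal Dynamic Regret for Non-Stationary Lost-Sales Inventory Control with Lead Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider learning base-stock levels in a lost-sales system with lead time $L$, censored demand, and an unknown number $S$ of stationary demand segments over $T$ periods. For $L>0$, Amiri, Sinclair, and Udenio (2026) obtain dynamic regret $\tilde O(\min\{ST^{2/3},S^{1/2}T^{3/4}\})$ and ask whether such rates are unavoidable. We show that the minimax rate is $\Theta(\sqrt{ST})$ for every lead time. A single deterministic algorithm attains it without knowing $S$, without logarithmic factors, and with a leading term that does not depend on $L$. The algorithm observes only whether a stockout occurred, and it is also rate-optimal under gradual drift. Under a depletion condition, the guarantees extend to realized costs and to demand with arbitrary dependence over time.

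## 1. Introduction

A retailer who loses unmet demand sees sales but not demand. If orders take several periods to arrive, those sales also reflect decisions made some time ago. Both effects complicate the response to a shift in demand: the shift may be hidden by a stockout, and every correction acts with a delay.

Amiri et al. (2026) formalize this problem for piecewise stationary demand. They obtain $\tilde O(\sqrt{ST})$ dynamic regret when demand is backlogged or the lead time is zero. When lost sales and lead times occur together, their bound is $\tilde O(S^{1/3}T^{2/3})$ even if $S$ is known, and they suggest that this case is intrinsically harder. This leaves two questions.

- *Does the combination of censoring and lead times change the optimal regret rate?*
- *Can the optimal rate be attained without knowing how demand changes, and does it persist when transient costs are counted?*

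### 1.1 Contributions

Let $h$ and $b$ be the unit holding and lost-sales costs, let base-stock levels lie in $[0,U]$, and write $c=b+h(L+1)$.

**Algorithm with Optimal Regret.** Our main result (Theorem 2) is that, for all independent demands with $S$ stationary segments,
$$\mathbb E[R(T)]\le 34\,U\sqrt{hb\,ST}+71\,cUS .$$
Here $R(T)$ is the dynamic regret of Amiri et al. (2026), and $S$ is unknown. This improves both of their lost-sales theorems (Table 1). It needs neither their atom at zero demand nor their depletion assumption.

| Setting | Reference | $S$ | Dynamic regret |
|---|---|---|---|
| $L=0$ | Amiri et al., Thm. 3 | unknown | $\tilde O(U^{3/2}\sqrt{ST})$ |
| $L>0$ | Amiri et al., Thm. 4 | known | $\tilde O((L+1)^{2/3}US^{1/3}T^{2/3})$ |
| $L>0$ | Amiri et al., Thm. 4 | unknown | $\tilde O((L+1)^{2/3}U\min\{ST^{2/3},S^{1/2}T^{3/4}\})$ |
| $L\ge0$ | this paper | unknown | $O(U\sqrt{ST}+(L+1)US)$ |

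*Table 1. Upper bounds under lost sales, for fixed $h$ and $b$.*

**Regret Lower Bound.** We prove an $\Omega(U\sqrt{ST})$ lower bound for every fixed lead time (Theorem 1). It also matches the upper bound in $h$ and $b$ when $Lh=O(h+b)$.

**Drift, Realized Costs, and Arbitrary Demand.** The same algorithm attains the optimal $V^{1/3}T^{2/3}$ rate under an unknown variation budget $V$ (Corollary 1). Under a depletion condition, it has $O(\sqrt{ST})$ regret in realized cost with $S$ unknown. Amiri et al. (2026) list both problems as open. We also give a guarantee that does not require independent demands, with a leading term that is optimal in $S,T,U,h,b$ for every $L$ (Theorem 3).

**Paper Organization.** Section 2 reviews related work, and Section 3 presents the model and its structure. Section 4 explains the main difficulty and states the lower bound. Section 5 gives the algorithm and its guarantees, and Section 6 concludes. Proofs are in the appendices.

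## 2. Related Literature

**Stationary Lost-Sales Systems.** Janakiraman and Roundy (2004) establish convexity of the cost in the base-stock level. Huh et al. (2009) use sample-path derivatives to obtain $T^{2/3}$-type regret. Zhang et al. (2020) reach $\sqrt T$, with a constant exponential in $L$. Agrawal and Jia (2022) obtain $\tilde O((L+1)U\sqrt T)$ through convex bandit optimization. Our feedback signal is motivated by the same derivative as in Huh et al. (2009), but we need no long runs at a fixed level.

**Inventory Control with Non-Stationary Demand.** The closest work is Amiri et al. (2026), whose model and benchmarks we adopt. Chen et al. (2025) obtain near-optimal switching and drift rates for the censored newsvendor, which has no carry-over. Hihat et al. (2023), Ichikawa et al. (2026), and Pineci and Xu (2026) allow adversarial demand and carry-over, with zero lead time. The last two obtain dynamic regret bounds by charging excess stock to the movement of the target level. That idea descends from the queueing analysis of Huh and Rusmevichientong (2009), and Lemma 6 adapts it to lead times.

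**Online Learning with Switching Costs.** Our update rule is assembled from known components: online gradient descent (Zinkevich 2003), aggregation over step sizes (Zhang et al. 2018), and movement penalties in the aggregation losses (Zhang et al. 2021, Zhao et al. 2022). We bound the movement of the weights as in Blum and Burch (2000). Our contribution is the reduction of the lead-time problem to this setting (Lemmas 3 and 4). Lemma 3 reverses time, a device familiar from queueing theory (Loynes 1962).

## 3. Problem Formulation

**Technical Notation.** We write $[x]^+=\max\{x,0\}$, and intervals of periods are sets of integers. For a sequence $z$, let $z(B)=\sum_{t\in B}z_t$ and $z[s,t]=z([s,t])$. Levels, orders, sales, and inventories are zero at indices $t\le0$. Sums over $t$ without limits run from $1$ to $T$. Throughout, $h,b,U>0$ and
$$m=L+1,\qquad c=b+hm .$$
The *path length* of a sequence $u$ is $\sum_{t\ge2}|u_t-u_{t-1}|$. For an integer $1\le S\le T$, let $\mathcal U_S$ be the set of $u\in[0,U]^T$ with path length at most $(S-1)U$.

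### 3.1 Model Setup

The system starts empty. In period $t$, the manager chooses a level $\tau_t\in[0,U]$ and orders $Q_t=[\tau_t-I_t-\sum_{i=1}^LQ_{t-i}]^+$. The order $Q_{t-L}$ then arrives, and demand $D_t\ge0$ occurs. Sales, leftover inventory, and cost are
$$Y_t=\min\{I_t+Q_{t-L},D_t\},\qquad I_{t+1}=I_t+Q_{t-L}-Y_t,\qquad C_t=hI_{t+1}-bY_t .$$
This pseudo cost differs from the holding plus lost-sales cost by $bD_t$, which no policy affects. Lost demand is not observed. We call period $t$ a *stockout* if $I_{t+1}=0$. In every other period, $Y_t=D_t$.

Unless stated otherwise, the demands $D_t\sim F_t$ are independent. Let $\mu_F(y)$ be the long-run average pseudo cost of the constant level $y$ under i.i.d. demand from $F$.

**Definition 1 (Dynamic Regret).** With $\mu_t^*=\min_{y\in[0,U]}\mu_{F_t}(y)$, let
$$R(T)=\sum_t\big(\mu_{F_t}(\tau_t)-\mu_t^*\big),\qquad R_C(T)=\sum_t\big(C_t-\mu_t^*\big).$$

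**Definition 2 (Non-Stationarity Measures).** A sequence of distributions *has $S$ segments* if it is constant on each of $S$ intervals that partition $[1,T]$. Let $W(F,G)=\int_0^U|F(x)-G(x)|\,dx$, and define
$$V=\sum_{t\ge2}W(F_{t-1},F_t),\qquad \Delta_S=\inf\Big\{\sum_tW(F_t,G_t):(G_t)\text{ has }S\text{ segments}\Big\}.$$

The piecewise stationary model is the case $\Delta_S=0$.

### 3.2 Structure of Lost-Sales Systems

Let $P_t=I_t+\sum_{i=0}^LQ_{t-i}$ be the inventory position after ordering. It can exceed $\tau_t$, because stock cannot be discarded. We write $O_t=P_t-\tau_t$ for the excess. The first two lemmas collect elementary facts.

**Lemma 1 (Flow Identities).** *On every sample path,*
$$P_t=\max\{\tau_t,P_{t-1}-Y_{t-1}\}\in[\tau_t,U],\qquad I_{t+1}=P_{t-L}-Y[t-L,t],\tag{1}$$
$$0\le h\sum_tP_t-c\sum_tY_t-\sum_tC_t\le hLU.\tag{2}$$

By (1), sales in any $m$ consecutive periods are at most the position at the start of that window. Equality holds exactly when the window ends in a stockout.

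For a demand sequence $d=(d_j)_{j\ge1}$ and $y\in[0,U]$, set $\Phi_j(y)=0$ for $j\le0$ and
$$\Phi_j(y)=\min\Big\{d_j,\;y-\sum_{i=1}^L\Phi_{j-i}(y)\Big\},\qquad H_j(y)=y-\sum_{i=0}^L\Phi_{j-i}(y).$$
These are the sales and leftover inventory of the constant level $y$, started with $y$ on hand.

**Lemma 2 (Constant Levels).**

*(a) $\Phi_j$ and $H_j$ are nonnegative and nondecreasing in $y$. If $\Phi_j(y)<d_j$, then $H_j(y)=0$.*

*(b) If the $d_j$ are i.i.d. from $F$, then $n^{-1}\sum_{j\le n}\Phi_j(y)$ converges almost surely and in mean to a constant $\lambda_F(y)$. This constant is continuous in $y$, and $\mu_F(y)=hy-c\lambda_F(y)$.*

*(c) On $[0,U]$, the values of $\mu_F-\mu_G$ lie in an interval of length $cW(F,G)$ that contains zero.*

We next let the level vary. Define its total upward movement by
$$A=\sum_{t\ge2}[\tau_t-\tau_{t-1}]^+ .$$
If $\tau_1=0$, the total downward movement is also at most $A$.

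**Lemma 3 (Sales under Varying Levels).** *Suppose $\tau_1=0$ and each $\tau_t$ is a function of $D_1,\dots,D_{t-1}$. If $(G_t)$ has $S$ segments, then*
$$\mathbb E\sum_tY_t\le\mathbb E\Big[\sum_t\lambda_{G_t}(\tau_t)+2A\Big]+US+\sum_tW(F_t,G_t).$$

No mixing time appears in this bound. The proof compares the actual system with constant-level systems that run backward in time. Their sales in period $t$ depend only on current and future demand, so they are independent of $\tau_t$.

## 4. Challenges in Learning with Censoring and Lead Times

**Restarting Algorithms.** Elimination methods estimate the costs of fixed levels over long runs. Under censoring, a run is informative only about lower levels. With a lead time, every reduction of the level also interrupts the run. Probing for upward shifts in demand is therefore expensive, which leads to the rates of Amiri et al. (2026).

**The Marginal Unit.** To decide whether to raise the level, the slope of the cost is enough. Add an infinitesimal unit to a system with a constant level. It costs $h$ in each period that it stays on the shelf. At the first stockout it saves $b$, and its replacement reaches the shelf $m$ periods later. The slope can thus be read from stockouts, provided that we ignore the $L$ periods after each one we count.

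This description applies only to a constant level. Restarting the argument at each update would cost order $cU$ per update. Lemmas 3 and 4 show that the error is instead proportional to the *distance* moved, which permits frequent small updates.

The following lower bound sets the target.

**Theorem 1.** *Let $\rho=1+Lh/(h+b)$ and suppose $\lfloor T/S\rfloor\ge(h+b)^2/(hb)$. For every possibly randomized algorithm, there is a sequence $(F_t)$ with $S$ segments such that*
$$\mathbb E[R(T)]\ge\frac{U\sqrt{hb\,ST}}{23\rho}.$$
*This holds even if the algorithm knows $S$ and observes demand.*

The hard instances have an atom at zero and a finite expected depletion time, as Amiri et al. (2026) require.

## 5. An Algorithm for Non-Stationary Lost-Sales Systems

**Epochs.** Epoch $k$ starts in period $t_k$ and uses one level $x_k$ throughout. If $t_k$ is not a stockout, the epoch lasts one period and returns $g_k=h$. Otherwise it is a *stockout epoch*, which lasts $m$ periods and returns $g_k=-b$. The last epoch is cut off at $T$.

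**Updating the Level.** Several copies of gradient descent run on the signals $g_k$ with different step sizes. The level is their weighted average. Each copy is charged for its upward movement and for the nonnegative loss
$$\ell_k(x)=\begin{cases}hx&\text{if }g_k=h,\\ b(U-x)&\text{if }g_k=-b.\end{cases}$$
Note that $\ell_k(x)-\ell_k(v)=g_k(x-v)$.

> **Algorithm 1.**
>
> **Inputs:** $T,U,h,b,L$, and $\kappa\ge1$. Except in Theorem 3(b), $\kappa=1$.
>
> **Initialize:** $\Lambda=4\kappa c$, $M=hbT/c+\Lambda$, and $\Gamma=U\sqrt{\Lambda M}$. For $1\le i\le1+\lfloor\frac12\log_2T\rfloor$, set $\eta_i=2^{i-1}U^2/\Gamma$, $x_1^i=0$, and $\pi_1^i=2^{-i}$.
>
> **For** epochs $k=1,2,\dots$:
>
> 1. Set $p_k^i=\pi_k^i/\sum_j\pi_k^j$ and $x_k=\sum_ip_k^ix_k^i$.
> 2. Run epoch $k$ with level $x_k$ and observe $g_k$.
> 3. Set $x_{k+1}^i=\min\{U,[x_k^i-\eta_ig_k]^+\}$.
> 4. Set $f_k^i=\ell_k(x_k^i)+\Lambda[x_{k+1}^i-x_k^i]^+$ and $\pi_{k+1}^i=\pi_k^i\exp(-f_k^i/(4\Gamma))$.

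Each epoch takes $O(\log T)$ arithmetic operations.

### 5.1 Switching and Drifting Demand

The next two lemmas hold for every demand sequence. The first reduces the inventory problem to a linear one.

**Lemma 4 (Stockout Cover).** *There are pairwise disjoint windows $B_k=[s_k-L,s_k]\ni t_k$ with $s_k\le T$, one for each stockout epoch, with the following property. Suppose $u\in\mathcal U_S$ and $z\in\mathbb R_+^T$, with $z_t=0$ for $t\le0$, satisfy*
$$\sum_{k:\,g_k=-b}\big(z(B_k)-u_{t_k}\big)\le(S-1)U.\tag{3}$$
*Then*
$$h\sum_t(\tau_t-u_t)+c\sum_t(z_t-Y_t)\le\sum_kg_k(x_k-u_{t_k})+cA+(2S-1)cU+c\sum_t[z_t-D_t]^+.$$

**Lemma 5 (Linear Regret with Movement).** *For every $S$ and every $u\in\mathcal U_S$,*
$$\sum_kg_k(x_k-u_{t_k})+4\kappa cA\le34\,U\sqrt{\kappa hb\,ST}+68\,\kappa cUS.$$

The price of movement is proportional to $c$, which grows with $L$. However, skipping $L$ periods after each counted stockout makes the best constant level's total loss at most about $UhbT/c$. The two effects cancel in the leading term.

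**Theorem 2.** *For all independent demands, all $L\ge0$, and all integers $1\le S\le T$, Algorithm 1 satisfies*
$$\mathbb E[R(T)]+c\,\mathbb E[A]\le\mathcal R_S:=34\,U\sqrt{hb\,ST}+71\,cUS+3c\Delta_S .$$
*In particular, if demand has $S$ segments, then $\mathbb E[R(T)]\le34U\sqrt{hbST}+71cUS$.*

Under the condition of Theorem 1, we have $cUS=\rho(h+b)US\le\rho U\sqrt{hbST}$. The minimax regret therefore lies between $1/(23\rho)$ and $34+71\rho$ times $U\sqrt{hbST}$, whether or not $S$ is known. For the parameters in the experiments of Amiri et al. (2026), $\rho\le1.1$.

For fixed $h$ and $b$, regret is always $O(UT)$, and $\min\{mS,T\}\le(mS)^{1/3}T^{2/3}$. Hence the second term in Theorem 2 never makes the guarantee weaker in order than the earlier ones in Table 1.

**Corollary 1.** *Without knowledge of $V$, Algorithm 1 satisfies*
$$\mathbb E[R(T)]\le88\,cU\sqrt T+91\,cU^{2/3}V^{1/3}T^{2/3}.$$
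*For fixed $h,b,L$, this order is optimal whenever $S=\lfloor(V/U)^{2/3}T^{1/3}\rfloor$ is positive and satisfies the condition of Theorem 1.*

### 5.2 Realized Costs and Arbitrary Demand

Realized costs include the cost of holding excess stock, which only demand can remove. Let $\zeta_r$ be the number of periods $t\in[r,T]$ with $D[r,t-1]<U$.

**Assumption 1.** $\mathbb E[\zeta_r\mid D_1,\dots,D_{r-1}]\le\theta$ for all $r$.

Amiri et al. (2026) assume that, under each $F_t$, the expected time to accumulate one unit of demand is at most $\nu$. This implies Assumption 1 with $\theta=\nu(U+1)$ (Appendix D).

Let $C_t^u$ be the costs of running the levels $u$ on the same demands, and define the regret in hindsight by
$$R_H(T)=\sum_tC_t-\min_{u\in\mathcal U_S}\sum_tC_t^u .$$

**Theorem 3.**

*(a) Suppose demands are independent and Assumption 1 holds. Without knowing $S$ or $\theta$, Algorithm 1 satisfies $\mathbb E[R_C(T)]\le(2+h\theta/c)\,\mathcal R_S$ for every $S$.*

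*(b) Let $(D_t)$ have any joint law satisfying Assumption 1. If $\kappa\ge\max\{1,h\theta/(2c)\}$, then for every $S$,*
$$\mathbb E[R_H(T)]\le34\,U\sqrt{\kappa hb\,ST}+70\,\kappa cUS.$$

*(c) If $T-L$ is a positive multiple of $Sm$, there is a demand process satisfying Assumption 1 with $\theta=c/h$ on which every algorithm has*
$$\mathbb E[R_H(T)]\ge\tfrac14U\sqrt{hb\,S(T-L)}-cUS.$$

The process in (c) is covered by (b) with $\kappa=1$, so the two leading terms match for all $L$, $h$, and $b$.

If $U$ amounts to a bounded number of lead times of demand, in the sense that $\theta=O(L+1)$, the factor in (a) is bounded. For $S=1$, part (a) then removes the factor $L+1$ and the logarithms from the leading term of Agrawal and Jia (2022). In their bound and in that of Amiri et al. (2026), the depletion time enters only additively. Part (a) therefore need not improve on them for very slow-moving items.

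## 6. Conclusions

Censoring and lead times together do not change the optimal rate for non-stationary base-stock learning. Suitably thinned stockout indicators provide first-order information, and their error can be charged to the movement of the level.

Two gaps remain. First, when $Lh\gg h+b$, the leading terms of Theorems 1 and 2 differ by a factor of order $\rho$, so the minimax value of $R(T)$ may decrease with $L$. Second, it may be possible to move $\theta$ into a lower-order term in Theorem 3(a). Our guarantees are relative to base-stock policies, and we have not evaluated the algorithm numerically.

## References

- Agrawal S, Jia R (2022) Learning in structured MDPs with convex cost functions: Improved regret bounds for inventory management. *Oper. Res.* 70(3).
- Amiri NH, Sinclair SR, Udenio M (2026) Non-stationary inventory control with lead times. arXiv:2602.05799.
- Blum A, Burch C (2000) On-line learning and the metrical task system problem. *Machine Learning* 39.
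- Chen X, Lyu J, Yuan S, Zhou Y (2025) Learning when to restart: Nonstationary newsvendor from uncensored to censored demand. arXiv:2509.18709.
- Hihat M, Gaïffas S, Garrigos G, Bussy S (2023) Online inventory problems: Beyond the i.i.d. setting with online convex optimization. *NeurIPS*.
- Huh WT, Janakiraman G, Muckstadt JA, Rusmevichientong P (2009) An adaptive algorithm for finding the optimal base-stock policy in lost sales inventory systems with censored demand. *Math. Oper. Res.* 34(2).
- Huh WT, Rusmevichientong P (2009) A nonparametric asymptotic analysis of inventory planning with censored demand. *Math. Oper. Res.* 34(1).
- Ichikawa K, Takemura K, Matsuoka T (2026) Online inventory optimization in non-stationary environment. *ICLR*.
- Janakiraman G, Roundy RO (2004) Lost-sales problems with stochastic lead times: Convexity results for base-stock policies. *Oper. Res.* 52(5).
- Kingman JFC (1968) The ergodic theory of subadditive stochastic processes. *J. Roy. Statist. Soc. B* 30.
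- Loynes RM (1962) The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* 58.
- Pineci A, Xu Y (2026) Optimal hidden-target learning for online inventory optimization on general convex sets. arXiv:2606.14679.
- Zhang H, Chao X, Shi C (2020) Closing the gap: A learning algorithm for lost-sales inventory systems with lead times. *Management Sci.* 66(5).
- Zhang L, Jiang W, Lu S, Yang T (2021) Revisiting smoothed online learning. *NeurIPS*.
- Zhang L, Lu S, Zhou ZH (2018) Adaptive online learning in dynamic environments. *NeurIPS*.
- Zhao P, Wang YX, Zhou ZH (2022) Non-stationary online learning with memory and non-stochastic control. *AISTATS*.
- Zinkevich M (2003) Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## Appendix A. Proofs of the Lemmas in Section 3

### A.1 Proof of Lemma 1 (Flow Identities)

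Let $X_t=Q[1,t]$ and $Z_t=Y[1,t]$. Then
$$I_{t+1}=X_{t-L}-Z_t,\qquad P_t=X_t-Z_{t-1}.$$
Together with the ordering rule, these give (1). Summing over $t$ gives
$$\sum_t(P_t-I_{t+1})=mZ_T+\sum_{t=T-L+1}^T(X_t-Z_T).$$
Each of the last $L$ terms lies between $I_{T+1}\ge0$ and $P_T\le U$. Since $\sum_tC_t=h\sum_tI_{t+1}-bZ_T$, inequality (2) follows. ∎

Available stock never exceeds $U$. Truncating demands at $U$ therefore changes no trajectory and no value of $W$. We assume from now on that all demands lie in $[0,U]$.

### A.2 Proof of Lemma 2 (Constant Levels)

(a) For $j\le0$, we have $\Phi_j=0$ and $H_j=y$. For $j\ge1$, the available stock is
$$a_j=y-\sum_{i=1}^L\Phi_{j-i}=H_{j-1}+\Phi_{j-m}.$$
By induction, it is nonnegative and nondecreasing in $y$. The claims follow from $\Phi_j=\min\{d_j,a_j\}$ and $H_j=[a_j-d_j]^+$.

(b) We first show that
$$\sum_{j=1}^n\Phi_j(y)=\max\Big\{z[1,n]:\ 0\le z_j\le d_j,\ \ z(B)\le y\text{ for all intervals }B\subseteq[1,n]\text{ with }|B|\le m\Big\}.\tag{4}$$
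The sequence $\Phi(y)$ is feasible by (a). To see that it is optimal, walk backward from $j=n$. If $H_j(y)=0$, mark the window $[j-L,j]$ and move to $j-m$. Otherwise move to $j-1$. On a marked window, $\Phi(y)$ sums to $y$. At an unmarked index, it equals $d_j$. No feasible $z$ exceeds it on any of these pieces, which proves (4).

The restriction of a feasible sequence to a subinterval is feasible. So the right side of (4) is subadditive over consecutive intervals, and it lies in $[0,nU]$. By the subadditive ergodic theorem (Kingman 1968), such a function of i.i.d. variables, divided by $n$, converges almost surely and in mean to a constant.

The nondecreasing functions $H_j,\Phi_j,\dots,\Phi_{j-L}$ sum to $y$. Thus $\Phi_j$ is 1-Lipschitz, and so is $\lambda_F$.

Finally, a system started empty under level $y$ has $P_t=y$ for all $t\ge1$. It sells nothing for $L$ periods and then follows the recursion for $\Phi$. Dividing (2) by $T$ gives the formula for $\mu_F$.

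(c) Couple $d_j\sim F$ and $d_j'\sim G$ through their quantile functions, so that $\mathbb E[d_j-d_j']^+=\int_0^U[G-F]^+$. If $z$ is feasible in (4) for $d$, then $\min\{z,d'\}$ is feasible for $d'$, and its sum is smaller by at most $\sum_j[d_j-d_j']^+$. Using this in both directions gives
$$-\int_0^U[F-G]^+\le\lambda_F(y)-\lambda_G(y)\le\int_0^U[G-F]^+ .$$
The two integrals add up to $W(F,G)$. ∎

### A.3 Proof of Lemma 3 (Sales under Varying Levels)

**Reversed Systems.** Couple $\tilde D_t\sim G_t$ with $D_t$ through their quantile functions, independently over $t$. Then $\mathbb E|D_t-\tilde D_t|=W(F_t,G_t)$.

Fix an integer $n\ge1$. To each segment $[a,e]$, append $n$ fresh independent draws from $G_a$. For this segment only, label them $\tilde D_{e+1},\dots,\tilde D_{e+n}$. Apply the recursion for $\Phi$ to the reversed sequence $(\tilde D_{e+n},\tilde D_{e+n-1},\dots,\tilde D_a)$, and set
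$$\tilde Y_t(y)=\Phi_{e+n+1-t}(y).$$
For $t\in[a,e]$, the system attached to this segment has three properties.

- **(R1)** $0\le\tilde Y_t(y)\le\tilde D_t$ and $\sum_{i=0}^L\tilde Y_{t+i}(y)\le y$.
- **(R2)** $\tilde Y_t$ is nondecreasing in $y$. If $\tilde Y_t(y)<\tilde D_t$, then $\sum_{i=0}^L\tilde Y_{t+i}(y')=y'$ for every $y'\le y$.
- **(R3)** If $y_t$ is a function of $D_1,\dots,D_{t-1}$, then the Cesàro limit in $n$ of $\mathbb E\tilde Y_t(y_t)$ is $\mathbb E\lambda_{G_t}(y_t)$.

The first two follow from Lemma 2(a). For (R3), the function $\tilde Y_t(\cdot)$ depends only on $\tilde D_t,\dots,\tilde D_{e+n}$, so it is independent of $y_t$. Condition on $y_t$, and apply Lemma 2(b) and bounded convergence.

**Covering.** Put $w_t=\tilde Y_t(\tau_t)$ and $\delta_t=[\tau_{t-1}-\tau_t]^+$, so that $\sum_t\delta_t\le A$. Scan each segment from left to right. If $w_t=\tilde D_t$, move to $t+1$. Otherwise mark the part of $[t,t+L]$ that lies in the segment and move to $t+m$.

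An unmarked period has $Y_t-w_t\le|D_t-\tilde D_t|$. At most one window per segment is cut short, and by (1) its sales are at most $U$.

Let $r_1<\dots<r_q$ be the starting periods of the full windows over all segments. For $r=r_j$, let $\underline\tau$ be the minimum level on $[r,r+L]$. By (R2),
$$w[r,r+L]\ge\sum_{i=0}^L\tilde Y_{r+i}(\underline\tau)=\underline\tau\ge\tau_r-\delta[r+1,r+L].$$
By (1), $Y[r,r+L]\le\tau_r+O_r$. Therefore
$$Y[r_j,r_j+L]\le\tau_{r_j}+o_j,\qquad\text{where }o_j=\min\{O_{r_j},Y[r_j,r_j+L]\}.$$
The windows are disjoint, so summing gives
$$\sum_t(Y_t-w_t)\le A+\sum_jo_j+US+\sum_t|D_t-\tilde D_t|.\tag{5}$$

**Excess Stock.** By (1), $O_1=0$ and $O_{t+1}\le[O_t-Y_t]^++\delta_{t+1}$. Iterating this and using $r_{j+1}\ge r_j+m$ gives
$$O_{r_{j+1}}\le\big[O_{r_j}-Y[r_j,r_{j+1}-1]\big]^++\delta[r_j+1,r_{j+1}]\le O_{r_j}-o_j+\delta[r_j+1,r_{j+1}].$$
Also $O_{r_1}\le\delta[1,r_1]$ and $o_q\le O_{r_q}$. Telescoping yields $\sum_jo_j\le A$. Take expectations in (5), average over $n$, and apply (R3). ∎

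## Appendix B. Proof of Theorem 1

Let demand equal $U$ with probability $q$, and zero otherwise. Under level $y$, all stock is sold at once, in cycles of mean length $L+1/q$. Thus $\lambda(y)=yq/(1+Lq)$, and Lemma 2(b) gives
$$\mu(y)=y\,\frac{h-(h+b)q}{1+Lq}.$$

Set $q_0=h/(h+b)$, $n=\lfloor T/S\rfloor$, and $\varepsilon=\frac14\sqrt{q_0(1-q_0)/n}$. The hypothesis gives $\varepsilon\le q_0(1-q_0)/4$. For $q=q_0\pm\varepsilon$, we therefore have $q\in(0,1)$ and $1+Lq\le5\rho/4$. The slope of $\mu$ is negative for the plus sign and positive for the minus sign. Its magnitude is at least
$$\beta=\frac{4(h+b)\varepsilon}{5\rho}=\frac{\sqrt{hb/n}}{5\rho}.$$

Form $S$ segments of length $n$, and give each an independent uniform sign. Append any remaining periods to the last segment and ignore their nonnegative regret.

Fix a period $t\le Sn$ and the signs of all other segments. For the two signs of the current segment, the laws of the history differ in at most $n$ Bernoulli variables. Each law has relative entropy at most $n\varepsilon^2/(q_0(1-q_0))=1/16$ with respect to the law under $q_0$. By Pinsker's inequality and the triangle inequality, their total variation distance is at most $2\sqrt{1/32}<3/8$.

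The regret in period $t$, averaged over the current sign, is thus at least
$$\frac\beta2\big(U-\mathbb E_+\tau_t+\mathbb E_-\tau_t\big)\ge\frac{5\beta U}{16}=\frac{U\sqrt{hb/n}}{16\rho}.$$
Sum over the $Sn$ periods, and use $n\ge T/(2S)$ and $16\sqrt2<23$. Some choice of signs attains at least the average. ∎

## Appendix C. Regret Analysis

### C.1 Proof of Lemma 4 (Stockout Cover)

**Construction.** Walk backward from $t=T$ until $t\le0$. If $t$ is a stockout, mark $[t-L,t]$ and jump to $t-m$. Otherwise step to $t-1$. The marked windows are disjoint, and $Y_t=D_t$ in every unmarked period.

We claim that exactly one jump starts in each stockout epoch. The walk visits the epoch, because the epoch either contains $T$ or has $m$ periods, and no move is longer than $m$. The walk then steps down to a stockout $s_k\in[t_k,t_k+L]$, which exists because $t_k$ is a stockout. From there it jumps to $s_k-m<t_k$ and leaves the epoch.

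The other epochs contain no stockouts. So the marked windows are exactly the windows $B_k=[s_k-L,s_k]$, and $t_k\in B_k$.

**Sales.** By (1), $Y(B_k)=P_{s_k-L}\ge\tau_{s_k-L}$. The difference $x_k-\tau_{s_k-L}$ is at most the upward movement of the level inside $B_k$. The windows are disjoint and $\tau_1=0$, so these differences sum to at most $A$. With (3), we obtain
$$\sum_t(z_t-Y_t)\le\sum_{k:\,g_k=-b}(u_{t_k}-x_k)+A+(S-1)U+\sum_t[z_t-D_t]^+.\tag{6}$$

**Holding.** Let $n_k=m$ for stockout epochs and $n_k=1$ otherwise. Replacing $u_t$ by $u_{t_k}$ throughout each epoch changes $\sum_tu_t$ by at most $L(S-1)U$. Extending the last epoch to length $n_k$ adds at most $L$ terms, each of size at most $U$. Hence
$$\sum_t(\tau_t-u_t)\le\sum_kn_k(x_k-u_{t_k})+LSU.\tag{7}$$
Add $c$ times (6) to $h$ times (7). The claim follows from $hm-c=-b$ and $hL\le c$. ∎

### C.2 Proof of Lemma 5 (Linear Regret with Movement)

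Let $K_1$ be the number of stockout epochs and $K_0$ the number of other epochs. Since $K_0+mK_1\le T+L$ and $1/h+m/b=c/(hb)$,
$$\min\{hK_0,bK_1\}\le hb(T+L)/c\le M.$$
Let $v$ minimize $\ell(v)=\sum_k\ell_k(v_k)$ among sequences in $[0,U]$ with path length at most $(S-1)U$. The sequence $(u_{t_k})_k$ is a candidate, so it suffices to compare with $v$. The constants $0$ and $U$ are also candidates, so $\ell(v)\le UM$.

**One Step Size.** Copy $i$ moves up only when $g_k=-b$ and down only when $g_k=h$. It starts at zero, so its total downward movement is at most its total upward movement $A^i$. Moreover,
$$A^i\le\min\{\eta_ibK_1,\;U+\eta_ihK_0\}\le U+\eta_iM.$$
The optimality condition for the projection in step 3 gives
$$g_k(x_k^i-v_k)\le\frac{(x_k^i-v_k)^2-(x_{k+1}^i-v_k)^2}{2\eta_i}+g_k(x_k^i-x_{k+1}^i).$$
Summed over $k$, the numerators total at most $U^2+2(S-1)U^2$. The last terms total at most $(h+b)A^i\le\Lambda A^i$. Therefore
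$$\sum_kf_k^i\le\ell(v)+\frac{U^2S}{\eta_i}+2\Lambda(U+\eta_iM).$$
Choose $i$ so that $a=2^{i-1}$ satisfies $a\le\sqrt S<2a$. This is possible because $S\le T$. Using $\Lambda U\le\Gamma$ and $S/a+2a\le3\sqrt S$, we get
$$\sum_kf_k^i\le\ell(v)+\Gamma(S/a+2a+2)\le\ell(v)+5\Gamma\sqrt S.\tag{8}$$

**Aggregation.** Let $\epsilon=1/(4\Gamma)$, $\alpha=\epsilon\Lambda U\le1/4$, and $\bar f_k=\sum_jp_k^jf_k^j$. We have $0\le\epsilon f_k^j\le2\alpha$, and $e^{-x}\le1-x/(1+2\alpha)$ on $[0,2\alpha]$. The initial weights sum to at most one. Comparing the final weight of copy $i$ with the final total weight gives
$$2^{-i}\exp\Big(-\epsilon\sum_kf_k^i\Big)\le\exp\Big(-\frac{\epsilon}{1+2\alpha}\sum_k\bar f_k\Big).$$
Since $i\le a\le\sqrt S$ and $4\ln2<3$, inequality (8) yields
$$\sum_k\bar f_k\le(1+2\alpha)\big(\ell(v)+8\Gamma\sqrt S\big).\tag{9}$$

**Movement.** The total weight never increases, so $p_{k+1}^j\ge p_k^j(1-\epsilon f_k^j)$. The total variation distance between $p_k$ and $p_{k+1}$ is therefore at most $\epsilon\bar f_k$. It follows that
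$$[x_{k+1}-x_k]^+\le\sum_jp_k^j[x_{k+1}^j-x_k^j]^++U\epsilon\bar f_k.$$
Because $\ell_k$ is affine, $\sum_k\ell_k(x_k)+\Lambda A\le(1+\alpha)\sum_k\bar f_k$. Apply (9), together with $(1+\alpha)(1+2\alpha)\le1+4\alpha\le2$ and $4\alpha UM=\Gamma$, to obtain
$$\sum_k\ell_k(x_k)-\ell(v)+\Lambda A\le4\alpha UM+16\Gamma\sqrt S\le17\Gamma\sqrt S.$$
The lemma follows from $\Gamma\le2U\sqrt{\kappa hbT}+4\kappa cU$. ∎

### C.3 Proof of Theorem 2

Fix $(G_t)$ with $S$ segments, and let $\Delta=\sum_tW(F_t,G_t)$. On each segment, let $u_t$ be a fixed minimizer of $\mu_{G_t}$ over $[0,U]$. Then $u\in\mathcal U_S$. By Lemma 2(b) and (c),
$$R(T)\le h\sum_t(\tau_t-u_t)+c\sum_t\big(\lambda_{G_t}(u_t)-\lambda_{G_t}(\tau_t)\big)+c\Delta.\tag{10}$$

Take $z_t=\tilde Y_t(u_t)$ from the reversed systems of Appendix A.3. By (R1), the part of $B_k$ in the segment containing $t_k$ contributes at most $u_{t_k}$ to $z(B_k)$. Every other segment that $B_k$ meets contributes at most $U$. Each of the $S-1$ segment boundaries is crossed by at most one window, so (3) holds. Also $[z_t-D_t]^+\le|\tilde D_t-D_t|$.

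Apply Lemma 4, take expectations, and average over $n$ using (R3). This gives
$$\mathbb E\Big[h\sum_t(\tau_t-u_t)+c\sum_t\big(\lambda_{G_t}(u_t)-Y_t\big)\Big]\le\mathbb E\Big[\sum_kg_k(x_k-u_{t_k})+cA\Big]+2cUS+c\Delta.\tag{11}$$
Combining (10), (11), and Lemma 3, we obtain
$$\mathbb E[R(T)]\le\mathbb E\Big[\sum_kg_k(x_k-u_{t_k})+3cA\Big]+3cUS+3c\Delta.$$
Add $c\,\mathbb E[A]$ to both sides, apply Lemma 5 with $\kappa=1$, and take the infimum over $(G_t)$. ∎

### C.4 Proof of Corollary 1

Partition $[1,T]$ into $S$ intervals of length at most $\lceil T/S\rceil$. On each, let $G_t$ be the distribution in its first period. This shows that $\Delta_S\le VT/S$. Since $\sqrt{hb}\le c/2$ and $S\le\sqrt{ST}$,
$$\mathcal R_S\le88\,cU\sqrt{ST}+3cVT/S.$$
Take $S=\max\{1,\lceil(V/U)^{2/3}T^{1/3}\rceil\}$, which is at most $T$ because $V\le UT$. This proves the upper bound.

The instances in Appendix B have variation at most $2\varepsilon US\le US^{3/2}/\sqrt T$. For $S=\lfloor(V/U)^{2/3}T^{1/3}\rfloor$, this is at most $V$, and Theorem 1 gives the lower bound. ∎

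## Appendix D. Performance under Alternative Regret Metrics

We first verify that the depletion assumption of Amiri et al. (2026) implies Assumption 1. By Wald's identity, their assumption gives $\mathbb E\min\{D_t,1\}\ge1/\nu$. On every sample path,
$$\sum_{t=r}^T\mathbf 1\{D[r,t-1]<U\}\min\{D_t,1\}\le U+1.$$
Taking expectations and using independence gives $\mathbb E\zeta_r\le\nu(U+1)$.

**Lemma 6 (Excess Stock).** *Under Assumption 1, Algorithm 1 satisfies $\mathbb E\sum_tO_t\le(L+\theta)\,\mathbb E[A]$.*

*Proof.* Suppose $O_t>0$, and let $s<t$ be the last period with $O_s=0$. No order is placed in $[s+1,t]$. Hence $X_t=X_s$ and $P_t=\tau_s-Y[s,t-1]>0$.

For $r\in[s+L,t-1]$, we have $I_{r+1}=X_s-Z_r\ge P_t>0$, so $Y_r=D_r$. Thus $D[s+L,t-1]<U$. Also $O_t\le\tau_s-\tau_t\le\delta[s+1,t]$, where $\delta_r=[\tau_{r-1}-\tau_r]^+$. It follows that, for every $t$,
$$O_t\le\sum_{r\le t}\delta_r\,\mathbf 1\{D[r+L,t-1]<U\}.$$
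Summing over $t$ gives $\sum_tO_t\le\sum_r\delta_r(L+\zeta_{r+L})$. Each $\delta_r$ is determined by $D_1,\dots,D_{r-1}$, so the claim follows by conditioning. ∎

### D.1 Proof of Theorem 3(a)

Use $(G_t)$, $u$, and $\Delta$ from Appendix C.3. Lemma 2 gives $\mu_t^*\ge hu_t-c\lambda_{G_t}(u_t)-cW(F_t,G_t)$. With (2),
$$R_C(T)\le h\sum_t(\tau_t-u_t)+c\sum_t\big(\lambda_{G_t}(u_t)-Y_t\big)+c\Delta+h\sum_tO_t.$$
Apply (11) and Lemmas 5 and 6, and take the infimum over $(G_t)$. This gives
$$\mathbb E[R_C(T)]\le\mathcal R_S+h(L+\theta)\,\mathbb E[A].$$
Since $R(T)\ge0$, Theorem 2 implies $\mathbb E[A]\le\mathcal R_S/c$. The claim follows from $hL\le c$. ∎

### D.2 Proof of Theorem 3(b)

Fix a demand path and $u\in\mathcal U_S$, and let $P^u$ and $Y^u$ be the positions and sales of the comparator. By (1),
$$[P_t^u-P_{t-1}^u]^+\le[u_t-u_{t-1}]^+,\qquad P_1^u=u_1,\qquad P_T^u\ge u_T.$$
Path length equals twice the upward movement minus the net increase. Hence $P^u\in\mathcal U_S$.

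By (1) again, $Y^u(B_k)\le P^u_{s_k-L}$. This exceeds $P^u_{t_k}$ by at most the path length of $P^u$ inside $B_k\cap[1,T]$. So the pair $(P^u,Y^u)$ satisfies (3), and $Y_t^u\le D_t$.

Apply (2) to both systems, and then apply Lemma 4, to get
$$\sum_t(C_t-C_t^u)\le\sum_kg_k(x_k-P_{t_k}^u)+cA+2cUS+h\sum_tO_t.$$
Lemma 5 holds for all comparators at once. Therefore, on every sample path,
$$R_H(T)\le34\,U\sqrt{\kappa hb\,ST}+70\,\kappa cUS-(4\kappa-1)cA+h\sum_tO_t.$$
We have $h(L+\theta)\le(1+2\kappa)c\le(4\kappa-1)c$. By Lemma 6, the last two terms together have nonpositive expectation. ∎

### D.3 Proof of Theorem 3(c)

Write $T=Snm+L$. Let $\xi_1,\dots,\xi_{Sn}$ be i.i.d. Bernoulli variables with mean $hm/c$. Set $D_{jm}=U\xi_j$, and let all other demands be zero. Assumption 1 holds with $\theta=m\cdot c/(hm)=c/h$.

**The Algorithm.** The first $L$ periods cost nothing. Let $a_j\le U$ be the stock available in period $jm$, which is independent of $\xi_j$. The cost over the block $[jm,jm+L]$ is at least $a_j(hm-c\xi_j)$, and this has mean zero. So every algorithm has nonnegative expected cost.

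**The Comparator.** Split the indices $j$ into $S$ consecutive groups of size $n$. Select a group if its sum $\Sigma=\sum_j(hm-c\xi_j)$ is negative. In periods $(j-1)m+1,\dots,jm$, use level $U$ if $j$ lies in a selected group and level $0$ otherwise. Keep the last level for the final $L$ periods. This sequence lies in $\mathcal U_S$.

Its orders arrive only at multiples of $m$, so a selected group costs exactly $U\Sigma$. An unselected group holds stock only until its first positive demand. Its cost is therefore at most $hmU$ times the number of its blocks before that demand, and this bound has mean at most $bU$. Since $\mathbb E\Sigma=0$,
$$\mathbb E[R_H(T)]\ge\tfrac12US\,\mathbb E|\Sigma|-bUS.$$

Let $\sigma^2=\mathbb E\Sigma^2=nhmb$, so that the claimed bound equals $US(\sigma/4-c)$. If $\sigma<c$, this is negative, and the comparator $u\equiv0$ proves the claim. Otherwise,
$$\mathbb E\Sigma^4\le3\sigma^4+c^2\sigma^2\le4\sigma^4.$$
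Hölder's inequality then gives $\mathbb E|\Sigma|\ge\sigma^3/(\mathbb E\Sigma^4)^{1/2}\ge\sigma/2$. Since $b\le c$, the claim follows. ∎
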